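\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Hodge isometries for Calabi--Yau pairs of type $A^G_{2n}$]{Hodge isometries, parallel transport and $\LL$-equivalence\\ for Calabi--Yau pairs of type $A^G_{2n}$}
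\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth hyperplane section of the flag variety $F(n,n+1,2n+1)$ defines two Calabi--Yau $(n^2-1)$-folds, which in general are not birational. Rampazzo showed that their middle integral cohomologies are Hodge isometric when $n$ is even. We prove this for every $n\geq2$. For $n$ even we show that the isometry is a parallel transport operator, so that the analogue of Verbitsky's Torelli theorem fails for Calabi--Yau manifolds of arbitrarily high dimension. For $n$ odd and a very general section we show that no isomorphism of the integral cohomology rings preserves the Hodge structures. We also determine exactly which pairs are birational, and we lower the exponent of their $\LL$-equivalence from $n$ to $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface can be recovered from its second integral cohomology, with its Hodge structure and intersection form. For hyperk\"ahler manifolds one more hypothesis is needed: a Hodge isometry forces two of them to be bimeromorphic when it is a parallel transport operator \cite{Ver}. For Calabi--Yau manifolds, a Hodge isometry of middle cohomologies does not imply birationality. This was shown for threefolds in \cite{OR,BCP,KR19}, for fivefolds in \cite{Man}, and in dimension $n^2-1$, for all even $n$, by Rampazzo \cite{Ram}. Ottem and Rennemo \cite[Section 1.3]{OR} raised the possibility that, as in the hyperk\"ahler case, a Torelli theorem holds for parallel transport operators. The introduction of \cite{Lut} records that no counterexample to this weaker statement was known.

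This paper concerns the pairs of \cite{Ram}. Let $V$ be a vector space of dimension $2n+1$. The flag variety $\Fl=F(n,n+1,V)$ is the roof of type $A^G_{2n}$ in Kanemitsu's list \cite{Kan}. It has two $\PP^n$-bundle structures $p_\pm$, over $\Gr_-=G(n,V)$ and $\Gr_+=G(n+1,V)$. A section $s$ of $\Oc(1,1)=p_-^*\Oc(1)\otimes p_+^*\Oc(1)$ gives two zero loci $Y_\pm=Z(p_{\pm*}s)$. For general $s$, \cite[Theorem 1.1]{Ram} states that $Y_-$ and $Y_+$ are not birational, that $([Y_-]-[Y_+])\LL^n=0$ in the Grothendieck ring of varieties, and that $Y_-$ and $Y_+$ are Hodge isometric if $n$ is even. Rampazzo and Zhang \cite[Theorem C]{RZ} have since proved that the rational Chow motives are isomorphic for all $n$, which does not control the integral lattices. We prove the following.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $s\in H^0(\Fl,\Oc(1,1))$ be any section whose zero locus $M$ is a smooth divisor. The Calabi--Yau $(n^2-1)$-folds $Y_\pm=Z(p_{\pm*}s)$ have the following properties.
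\begin{enumerate}
\item They are birational if and only if $M$ is preserved by an automorphism of $\Fl$ exchanging the two fibrations. This does not happen for general $s$.
\item One has $([Y_-]-[Y_+])\LL^{n-1}=0$.
\item For every $n$ there is a Hodge isometry $H^{n^2-1}(Y_-,\ZZ)\simeq H^{n^2-1}(Y_+,\ZZ)$.
\item If $n$ is even, there is a parallel transport operator $H^*(Y_-,\ZZ)\to H^*(Y_+,\ZZ)$ which is an isomorphism of Hodge structures in every degree.
\item If $n$ is odd and $s$ is very general, no isomorphism of graded rings $H^*(Y_-,\ZZ)\to H^*(Y_+,\ZZ)$ preserves the Hodge structures. In particular, no parallel transport operator does.
\end{enumerate}
\end{theorem}

Thus the parity assumption of \cite{Ram} is unnecessary for the existence of a Hodge isometry, and it is exactly the condition for the existence of one given by parallel transport. By (1) and (4), the parallel transport version of the birational Torelli theorem fails in dimensions $3,15,35,\dots$, among manifolds of Picard rank one.

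Our starting point is the comparison of the cohomologies of $Y_\pm$ and $M$ used in \cite{KR22,Ram}. For odd $n$ it only identifies the orthogonal complements of the Schubert classes. We extend this identification by Nikulin's gluing theory \cite{Nik}, after bounding the rank of the lattice of Schubert classes modulo every prime. Part (5) comes from computing how the duality of $\Fl$ acts on the discriminant group of that lattice. For (4) we follow Beauville's method \cite{Bea} of determining a monodromy group from an $E_6$ singularity. The proof of (1) uses stability of bundles, in the spirit of \cite{BCP,Man,Ram}, but does not rely on the results of those papers.

Two points remain open. The exponent in (2) is the smallest possible for $n=2$, but we do not know whether it is for $n\geq3$. For odd $n$, we do not know whether the isometry in (3) can be chosen to preserve the middle power of the hyperplane class.

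\subsection*{Notations and conventions}
Varieties are complex, and singular cohomology has integer coefficients unless stated otherwise. Throughout,
\[
n\geq 2,\qquad d=n^2-1,\qquad m=d+2n=\dim\Fl-1.
\]
We write $\Gr=\Gr_-$ and $p=p_-$. The tautological and quotient bundles on $\Gr$ are $\Uc$ and $\Qc$. We set $h=c_1(\Oc_{\Gr}(1))$ and $\xi=c_1(\Oc(1,1))$. A \emph{parallel transport operator} is the isomorphism between the cohomologies of two fibers of a smooth projective family defined by a path in the base. It is induced by a diffeomorphism. For a lattice $L$ and a prime $\ell$, we denote by $\rk_\ell L$ the rank of a Gram matrix of $L$ modulo $\ell$.

\section{Calabi--Yau pairs of type \texorpdfstring{$A^G_{2n}$}{AG2n}}

\subsection{The construction}
We call $s\in H^0(\Fl,\Oc(1,1))$ \emph{smooth} if $M_s=Z(s)$ is a smooth divisor. The smooth sections form a connected open subset $\Sc\subset\PP H^0(\Fl,\Oc(1,1))$. One has $p_*\Oc(1,1)=\Qc^\vee(2)$, and we set $Y_s=Z(p_*s)$. If $f_0,\dots,f_n$ are local components of $p_*s$, then $M_s$ has equation $\sum y_if_i=0$, where the $y_i$ are coordinates on the fibers of $p$. Hence $s$ is smooth if and only if $p_*s$ is transverse to the zero section. In this case $Y_s$ is smooth of dimension $d$, with trivial canonical bundle.

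Fix a nondegenerate symmetric form on $V$, and consider the involution $\iota(U,W)=(W^\perp,U^\perp)$ of $\Fl$. The automorphisms of $\Fl$ exchanging the two fibrations form the coset $\iota\, PGL(V)$. From now on $s$ is smooth and $s'=\iota^*s$, so that
\[
Y_-=Y_s,\qquad Y_+\simeq Y_{s'}.
\]
In particular, $Y_-$ and $Y_+$ are fibers of one smooth family over $\Sc$.

The affine variety $\Fl\setminus M_s$ is an $\mathbb A^n$-bundle over $\Gr\setminus Y_s$. By the Andreotti--Frankel theorem and duality, $H_i(\Gr,Y_s)=0$ for $i\leq d$; this is Sommese's Lefschetz theorem \cite{Som}. Consequently $H^i(\Gr)\simeq H^i(Y_s)$ for $i<d$, the group $H^*(Y_s)$ is torsion free, $\Pic Y_s=\ZZ h$, and the Gysin map
\[
\gamma:H^d(Y_s)\longrightarrow H^{m+2}(\Gr)
\]
is surjective. Finally, as in \cite{Ram}, the fibers of $M_s\to\Gr_\pm$ give
\begin{equation}\label{eq:class}
[M_s]=[\Gr][\PP^{n-1}]+[Y_\pm]\LL^n.
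\end{equation}

\subsection{Birational maps extend to the Grassmannian}
We normalize slopes on $Y_s$ so that $\Oc(1)$ has slope one.

\begin{lemma}\label{lem:stable}
The restrictions of $\Uc^\vee$ and $\Qc$ to $Y=Y_s$ are slope-stable.
\end{lemma}

\begin{proof}
Let $\Fc$ be either restriction. It is globally generated and $c_1(\Fc)=h$. A nonzero section of $\Fc^\vee$ would be a vector lying in every $U\in Y$, or a covector vanishing on every $U\in Y$. In both cases $Y$ would lie in a Pl\"ucker hyperplane, contrary to Lemma \ref{lem:bott}. So $H^0(\Fc^\vee)=0$.

Let $\Fc'$ be a torsion free quotient of $\Fc$ with $0<\rk\Fc'<\rk\Fc$. It is globally generated, so $c_1(\Fc')=ah$ with $a\geq0$. If $a=0$, then general sections trivialize $\Fc'$ in codimension one, and this gives a nonzero map $\Fc\to\Oc_Y$. Hence $a\geq1$, and the slope of $\Fc'$ exceeds that of $\Fc$.
\end{proof}

\begin{proposition}\label{prop:extend}
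Let $s,t$ be smooth. Every birational map $f:Y_s\dashrightarrow Y_t$ is the restriction of some $g\in PGL(V)$, and $g^*t$ is proportional to $s$.
\end{proposition}

\begin{proof}
The canonical bundles are trivial, so $f$ is an isomorphism in codimension one. It matches the ample generators of the Picard groups, hence it is an isomorphism. By Lemma \ref{lem:bott} it extends to an automorphism $F$ of $\PP=\PP(\wedge^nV)$. Thus $Y=Y_s$ lies both in $\Gr$ and in $\Gr'=F^{-1}(\Gr)$. Call $\Uc',\Qc'$ the universal bundles on $\Gr'$, and consider the composition
\[
\beta:N^\vee_{\Gr'/\PP}(2)|_Y\longrightarrow N^\vee_{Y/\PP}(2)\longrightarrow N^\vee_{Y/\Gr}(2)=\Qc|_Y.
\]

Suppose that $\beta=0$. In the sequence
\[
H^0(\Gr,\Qc)\longrightarrow H^0(\Gr,\Ic_Y(2))\longrightarrow H^0(Y,N^\vee_{Y/\Gr}(2))
\]
the first map is surjective and the composition is bijective, by Lemma \ref{lem:bott}. So the second map is injective. It follows that every quadric containing $\Gr'$ contains $\Gr$. Hence $\Gr=\Gr'$, and $F$ belongs to $\operatorname{Aut}(\Gr)=PGL(V)$.

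Suppose that $\beta\neq0$. The bundle $\wedge^nV\otimes\Oc_{\Gr}$ has a filtration with quotients $\wedge^{n-i}\Uc\otimes\wedge^i\Qc$, in which the terms $i=0,1$ make up the affine tangent bundle. Therefore $N^\vee_{\Gr'/\PP}(2)$ has a filtration with quotients
\[
\wedge^i\Uc'\otimes\wedge^i\Qc'^\vee(2),\qquad 2\leq i\leq n.
\]
By Lemma \ref{lem:stable} for $Y_t$, their restrictions to $Y$ are semistable, of slope $2-\frac in-\frac i{n+1}$. One of them has a nonzero map to $\Qc|_Y$. For $i<n$ the slope is larger than $\frac1{n+1}$, so it must be the term $i=n$, which is $\Qc'|_Y=f^*\Qc$. By stability, $f^*\Qc\simeq\Qc|_Y$. Both bundles have $V$ as their space of sections, so this isomorphism is induced by an element of $GL(V)$. Comparing the kernels of the evaluation maps, we see that $f$ is again the restriction of some $g\in PGL(V)$.

In both cases $p_*g^*t$ vanishes on $Y$, so it is a multiple of $p_*s$ by Lemma \ref{lem:bott}.
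\end{proof}

\subsection{Vanishing cohomology}
Let $T_s=\ker\gamma\subset H^d(Y_s)$, and let $T(M_s)$ be the kernel of the Gysin map $i_*:H^m(M_s)\to H^{m+2}(\Fl)$. These are the orthogonal complements of the classes restricted from $\Gr$ and $\Fl$. By Lefschetz theory \cite{Lam}, the lattice $T(M_s)$ is nondegenerate and is generated by vanishing cycles, and $H^m(\Fl)$ is primitive in $H^m(M_s)$.

Let $E=p^{-1}(Y_s)$, with its inclusion $j:E\to M_s$ and its projection $\pi:E\to Y_s$. The map
\[
\Phi_s=j_*\pi^*:H^d(Y_s)\longrightarrow H^m(M_s)
\]
is a morphism of Hodge structures of bidegree $(n,n)$. It commutes with parallel transport in $\Sc$, and it satisfies
\begin{equation}\label{eq:gysin}
i_*\Phi_s=p^*\gamma.
\end{equation}
The next lemma is a form of the Cayley trick, cf.\ \cite[Proposition 3.4]{KR22}.

\begin{lemma}\label{lem:cayley}
The map $\Phi_s$ multiplies the intersection form by $(-1)^n$, and it maps $T_s$ isomorphically onto $T(M_s)$.
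\end{lemma}

\begin{proof}
On a fiber of $\pi$, the bundle $N_{E/M_s}$ is the kernel of a surjection $\Oc^{n+1}\to\Oc(1)$, so its top Chern class has degree $(-1)^n$. The self-intersection formula gives the first claim.

Map $A=\bigoplus_{a=0}^{n-1}H^{m-2a}(\Gr)$ to $H^m(M_s)$ by $(x_a)\mapsto\sum\xi^ap^*x_a$. The summands of indices $a$ and $b$ are orthogonal if $a+b<n-1$, and they are paired by Poincar\'e duality on $\Gr$ if $a+b=n-1$. So $A$ is unimodular. It is orthogonal to the image of $\Phi_s$, because $\pi_*\xi^a=0$ for $a<n$. By \eqref{eq:class}, the unimodular lattice $A\oplus H^d(Y_s)$ has the same rank as $H^m(M_s)$, so the two coincide. Hence $T(M_s)\subset A^\perp=\operatorname{im}\Phi_s$. We conclude by \eqref{eq:gysin} and the injectivity of $p^*$.
\end{proof}

The involution $\iota$ maps $M_{s'}$ onto $M_s$. For every $n$ we therefore obtain a Hodge isometry
\begin{equation}\label{eq:theta}
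\theta=\Phi_{s'}^{-1}\circ\iota^*\circ\Phi_s:T_s\longrightarrow T_{s'}.
\end{equation}

\section{Non birationality, \texorpdfstring{$\LL$}{L}-equivalence and Hodge equivalence}

\subsection{The birational pairs}

\begin{proposition}\label{prop:birational}
The varieties $Y_-$ and $Y_+$ are birational if and only if $[s]$ is fixed by an element of $\iota\,PGL(V)$. A general $[s]$ is fixed by no such element.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop:extend} with $t=s'$.

If an element of $\iota\,PGL(V)$ fixes $[s]$, then so does its semisimple part, which lies in the same coset. The coset has dimension $4n(n+1)$. It is therefore enough to show that, for each semisimple $\phi$ in the coset, every eigenspace of a linear lift of $\phi$ to $H^0(\Fl,\Oc(1,1))$ has codimension greater than $4n(n+1)$.

By \cite[Theorem 7.5]{Ste}, $\phi$ normalizes a Borel subgroup of $PGL(V)$ and a maximal torus in it. So it permutes the weight spaces by the involution
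\[
(\mu_1,\dots,\mu_{2n+1})\longmapsto(-\mu_{2n+1},\dots,-\mu_1).
\]
When two weights are exchanged, the component of an eigenvector in one weight space determines its component in the other. The codimension of an eigenspace is thus at least half the number of non-fixed weights, counted with multiplicity.

The extremal weights are the $(2n+1)\binom{2n}{n}$ permutations of $(1^n,0,(-1)^n)$, and $2^n\leq\binom{2n}n$ of them are fixed. So the codimension is at least $n\binom{2n}{n}$, which exceeds $4n(n+1)$ for $n\geq3$. For $n=2$ the representation is the complement of $\End(V)$ in $\End(\wedge^2V)$. The $20$ roots then occur with multiplicity two, and $4$ of them are fixed. The codimension is at least $13+16>24$.
\end{proof}

\subsection{The exponent of the \texorpdfstring{$\LL$}{L}-equivalence}
We cover $\Fl$ by copies of $F(1,2,3)$. On each copy, the two zero loci are the sets of eigenlines of a matrix and of its transpose.

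\begin{proposition}\label{prop:L}
One has $([Y_-]-[Y_+])\LL^{n-1}=0$.
\end{proposition}

\begin{proof}
Let $X=F(n-1,n+2,V)$, and write its points as $x=(A\subset C)$. Consider the $\PP^2$-bundles
\[
Z_-=F(n-1,n,n+2,V),\qquad Z_+=F(n-1,n+1,n+2,V)
\]
over $X$, and their closed subsets
\begin{align*}
R_-&=\{(A,U,C): s(U,W)=0\text{ for all $W$ with }U\subset W\subset C\},\\
R_+&=\{(A,W,C): s(U,W)=0\text{ for all $U$ with }A\subset U\subset W\}.
\end{align*}
We claim that $[R_-]=[R_+]$. Cut $X$ into locally closed pieces over which the bundles with fibers $A$ and $C/A$ are trivial. Over one piece, the restriction of $s$ to $F(1,2,C/A)$ has the form $(v,w)\mapsto w^TS_xv$. Here $v,w\in\CC^3$ satisfy $w^Tv=0$, and $S_x$ is a traceless matrix depending regularly on $x$. The varieties
\[
\{(x,\lambda,[v]):(S_x-\lambda)v=0\},\qquad\{(x,\lambda,[w]):(S_x^T-\lambda)w=0\},
\]
where $\lambda\in\mathbb A^1$, map bijectively to the parts of $R_-$ and $R_+$ over this piece. In characteristic zero a bijective morphism preserves classes. Over the locus of $(x,\lambda)$ where $S_x-\lambda$ has corank $a\geq1$, both varieties are Zariski locally trivial $\PP^{a-1}$-bundles. This proves the claim.

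Now project $Z_-\setminus R_-$ to $\Gr_-$. The image is $\Gr_-\setminus Y_-$, where the kernel of $p_*s:\Qc\to\Oc(2)$ is a subbundle of rank $n$. A point over $U$ consists of a hyperplane $A\subset U$ and a plane $C/U\subset V/U$ not contained in this kernel. Since $[G(2,n+1)]-[G(2,n)]=[\PP^{n-1}]\LL^{n-1}$, we obtain
\[
[Z_\pm]-[R_\pm]=([\Gr]-[Y_\pm])\,[\PP^{n-1}]^2\,\LL^{n-1},
\]
where the formula with the plus sign follows by duality. The left-hand side does not depend on the sign. So $\delta=[Y_-]-[Y_+]$ satisfies $\delta\,[\PP^{n-1}]^2\LL^{n-1}=0$. Finally $[\PP^{n-1}]^2\equiv1$ modulo $\LL$, and $\delta\LL^n=0$ by \eqref{eq:class}. Hence $\delta\LL^{n-1}=0$.
\end{proof}

\begin{remark}
If $[Y_-]=[Y_+]$, then $Y_-$ and $Y_+$ are stably birational \cite{LL}. As they are not uniruled, they are then birational. So for general $s$ at least one factor $\LL$ is needed.
\end{remark}

\subsection{Parallel transport for the odd-dimensional pairs}
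We use the following result of Janssen \cite{Jan}, in the form given in \cite{Bea}.

\begin{theorem}[Janssen]\label{thm:janssen}
Let $L$ be a unimodular skew-symmetric lattice, let $\Delta\subset L$, and let $\Gamma$ be the group generated by the transvections along the elements of $\Delta$. Assume that $\Delta$ generates $L$, is a single $\Gamma$-orbit, and contains six elements with intersection diagram $E_6$. If there is a quadratic form $q$ on $L/2L$, refining the pairing, with $q=1$ on $\Delta$, then $\Gamma$ is the stabilizer of $q$ in $Sp(L)$. Otherwise $\Gamma=Sp(L)$.
\end{theorem}

Such a $q$ is unique, because $\Delta$ generates $L$. In both cases, therefore, every isometry of $L$ which preserves $\Delta$ belongs to $\Gamma$.

\begin{lemma}\label{lem:E6}
For every $n\geq2$, some divisor in $|\Oc(1,1)|$ has a singular point of type $E_6$.
\end{lemma}

\begin{proof}
Take the chart of $\Fl$ on which $U$ is spanned by the rows of $(I_n\,|\,x\,|\,z)$, and $W$ is spanned by $U$ and $(0\,|\,1\,|\,y)$. Here $x$ is a column, $y$ is a row and $z$ is an $n\times n$ matrix. Put $z'=z-xy$. Up to sign, the Pl\"ucker coordinates of $U$ are the minors of $(x\,|\,z)$, and those of $W$ are the minors of $\binom{z'}{y}$. So the following function is a section of $\Oc(1,1)$:
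\begin{align*}
f={}&\sum_i x_iy_i+(x_1z_{22}-x_2z_{12})z'_{22}+z_{22}(y_1z'_{22}-y_2z'_{21})\\
&+(z_{11}z_{22}-z_{12}z_{21})z'_{12}+(z_{21}-z_{12})(z'_{21}-z'_{12})+\sum_{(i,j)\in J}z_{ij}z'_{ij},
\end{align*}
where $J$ consists of all pairs other than $(1,2),(2,1),(2,2)$. Use the coordinates $u=z_{12}$, $v=z_{21}-z_{12}$ and $w=z_{22}$ in place of these three entries. Give weight $\frac13$ to $u$, weight $\frac14$ to $w$, and weight $\frac12$ to all the other coordinates. Up to terms of weight greater than one, $f$ equals
\[
(x_1+w^2)(y_1+w^2)+\sum_{i\geq2}x_iy_i+v^2+\sum_{(i,j)\in J}z_{ij}^2-u^3-w^4.
\]
This is an $E_6$ singularity, and the terms of higher weight do not change its type \cite{AGV}.
\end{proof}

\begin{proposition}\label{prop:even}
Let $n$ be even. There is a path from $[s]$ to $[s']$ in $\Sc$ whose parallel transport operator $H^*(Y_s)\to H^*(Y_{s'})$ is an isomorphism of Hodge structures.
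\end{proposition}

\begin{proof}
Here $d$ and $m$ are odd, so $T_s=H^d(Y_s)$ and $T(M_s)=H^m(M_s)$. Let $\Delta\subset H^m(M_s)$ be the set of vanishing cycles. By Lefschetz theory, $\Delta$ generates $H^m(M_s)$, its transvections generate the monodromy group $\Gamma$ of the family over $\Sc$, and its elements are conjugate under $\Gamma$ up to sign.

In the chart of Lemma \ref{lem:E6}, perturb the pencil spanned by $f$ and $1$ to a Lefschetz pencil. Near the origin, the ratio of its generators is a morsification of $f$. The vanishing cycles of this morsification are vanishing cycles of the pencil, and their intersection numbers can be computed in the Milnor fiber. Hence $\Delta$ contains six elements with diagram $E_6$. The transvections along two adjacent ones generate a copy of $SL_2(\ZZ)$, which contains an element changing their signs. So $\Delta$ is a single orbit, and Theorem \ref{thm:janssen} applies.

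Let $\tau:H^m(M_s)\to H^m(M_{s'})$ be parallel transport along any path. Both $\tau$ and $\iota^*$ are isometries which carry the vanishing cycles of $M_s$ onto those of $M_{s'}$. For $\iota^*$ this holds because $\iota$ takes Lefschetz pencils to Lefschetz pencils. Thus $\tau^{-1}\iota^*\in\Gamma$, and after composing the path with a loop we have $\tau=\iota^*$. By Lemma \ref{lem:cayley}, parallel transport on $H^d(Y_s)$ along the new path is the Hodge isometry $\theta$. In the other degrees all classes are of type $(a,a)$, so there is nothing more to check.
\end{proof}

\subsection{Hodge equivalence for the even-dimensional pairs}
For odd $n$ we must extend $\theta$ from $T_s$ to $H^d(Y_s)$. For an even nondegenerate lattice $L$, write $D_L=L^*/L$ for its discriminant quadratic form. We use Nikulin's theorem \cite[Theorem 1.14.2]{Nik}: \emph{if $L$ is even and indefinite, and $D_L$ can be generated by $\rk L-2$ elements, then $O(L)\to O(D_L)$ is surjective.} The condition on $D_L$ means that $\rk_\ell L\geq2$ for all primes $\ell$. Our lattices are odd, so we need a variant.

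\begin{lemma}\label{lem:lattice}
Let $H$ be a unimodular symmetric lattice, and let $T\subset H$ be an even, nondegenerate, primitive sublattice. Assume that $B=T^\perp$ is odd and indefinite, that $\rk_2B\geq3$, and that $\rk_\ell B\geq2$ for all odd primes $\ell$. Then every $g\in O(T)$ extends to an isometry of $H$.
\end{lemma}

\begin{proof}
Let $H_0\subset H$ and $B_0\subset B$ be the sublattices of vectors of even square. Both have index two, and $T\subset H_0$. For odd $\ell$ one has $\rk_\ell B_0=\rk_\ell B$. The image of $B_0$ in $B/2B$ is a hyperplane, so $\rk_2B_0\geq\rk_2B-2\geq1$. The form on $B_0$ is alternating modulo two, hence $\rk_2B_0\geq2$. Thus Nikulin's theorem applies to $B_0$.

The projection $H\to T^*$ is surjective. Since $H=H_0+B$, so is $H_0\to T^*$. Therefore $H_0/(T\oplus B_0)$ is the graph of an injection $\alpha:D_T\to D_{B_0}$ which changes the sign of the quadratic form. Its image is nondegenerate, so there is an orthogonal decomposition $D_{B_0}=\alpha(D_T)\oplus D'$. The group $H_0^*/H_0$ is the orthogonal of the graph modulo the graph, and so it is identified with $D'$.

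Choose $g'\in O(B_0)$ inducing $\alpha g\alpha^{-1}$ on $\alpha(D_T)$ and the identity on $D'$. Then $g\oplus g'$ preserves $H_0$ and acts trivially on $H_0^*/H_0$. As $H_0\subset H\subset H_0^*$, it preserves $H$.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $n$ be odd. Then $\theta$ extends to a Hodge isometry $H^d(Y_s)\to H^d(Y_{s'})$.
\end{proposition}

\begin{proof}
Vanishing cycles have square $\pm2$, so $T_s$ is even and nondegenerate by Lemma \ref{lem:cayley}. Since $\gamma$ is surjective, its transpose $H^d(\Gr)\to H^d(Y_s)$ is a primitive embedding, with image $B=T_s^\perp$.

The class $h^{d/2}\in B$ has positive square. We have $d\geq8$ and $b_6(Y_s)=3>2=b_4(Y_s)$, so there is a nonzero primitive class $x\in H^6(Y_s)=H^6(\Gr)$. By the Hodge--Riemann relations, $h^{d/2-3}x\in B$ has negative square. Hence $B$ is indefinite. The other hypotheses of Lemma \ref{lem:lattice} are proved in Lemma \ref{lem:ranks}.

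Let $\tau:H^d(Y_s)\to H^d(Y_{s'})$ be parallel transport along a path in $\Sc$. It maps $T_s$ onto $T_{s'}$. Extend $\tau^{-1}\theta\in O(T_s)$ to an isometry $g$ of $H^d(Y_s)$. Then $\tau g$ is an isometry extending $\theta$. It maps $T_s^\perp$ onto $T_{s'}^\perp$, and both are of type $(d/2,d/2)$. So it is a Hodge isometry.
\end{proof}

\subsection{The cohomology rings of the even-dimensional pairs}

\begin{lemma}\label{lem:general}
Let $n$ be odd and $s$ very general. The only Hodge isometries of $T_s$ are $\pm1$.
\end{lemma}

\begin{proof}
The variety $Y_s$ is not rigid, by Proposition \ref{prop:extend} and the inequality $\dim\Sc>\dim PGL(V)$. So $H^{d,0}(Y_s)$ and $H^{d-1,1}(Y_s)\simeq H^1(Y_s,T_{Y_s})$ are both nonzero. They lie in $T_s\otimes\CC$, hence $T_s$ is indefinite.

The monodromy group on the vanishing cohomology of an even-dimensional hyperplane section acts absolutely irreducibly, and it is either finite or Zariski dense in the orthogonal group \cite[Section 4.4]{Del80}. If it were finite, the invariant form, which is unique up to scalar, would be definite. So it is dense. For very general $s$, a Hodge endomorphism commutes with a subgroup of finite index of the monodromy group \cite[Proposition 7.5]{Del72}. It then commutes with $SO(T_s\otimes\CC)$, so it is a scalar because $\rk T_s\geq4$.
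\end{proof}

\begin{proposition}\label{prop:rings}
Let $n$ be odd and $s$ very general. No isomorphism of graded rings $\psi:H^*(Y_s)\to H^*(Y_{s'})$ preserves the Hodge structures.
\end{proposition}

\begin{proof}
Suppose that $\psi$ does. The cohomology is concentrated in even degrees. Multiplying by $(-1)^a$ in each degree $2a$ if necessary, we may assume that $\psi(h)=h$. Then $\psi$ preserves integrals, because it fixes $h^d$. By Lemma \ref{lem:rigid} it commutes with restriction from $\Gr$. So it commutes with $\gamma$, and it maps $T_s$ onto $T_{s'}$. By Lemma \ref{lem:general}, $\psi|_{T_s}=\varepsilon\theta$ with $\varepsilon=\pm1$.

For $x\in H^d(Y_s)$ set $z=\iota^*\Phi_sx-\varepsilon\Phi_{s'}\psi x$. Every element of $T(M_{s'})$ has the form $\iota^*\Phi_st=\varepsilon\Phi_{s'}\psi t$ with $t\in T_s$. Its product with $z$ is
\[
(-1)^n\bigl(\langle x,t\rangle-\langle\psi x,\psi t\rangle\bigr)=0.
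\]
Hence $z$ is restricted from $H^m(\Fl)$, and $i_*z\in\xi H^m(\Fl)$. By \eqref{eq:gysin},
\[
\iota^*p^*\gamma x\equiv\varepsilon\,p^*\gamma x\pmod{\xi H^m(\Fl)}.
\]
The map $\gamma$ is surjective, and $\xi$ generates $H^*(\Fl)$ as an algebra over $H^*(\Gr)$. So $\iota^*$ acts as $\varepsilon$ on $H^{m+2}(\Fl)/\xi H^m(\Fl)$. This contradicts Lemma \ref{lem:disc}.
\end{proof}

\subsection{Proof of the main theorem}
Recall that $Y_-=Y_s$ and $Y_+\simeq Y_{s'}$. Parts (1) and (2) of Theorem \ref{thm:main} are Propositions \ref{prop:birational} and \ref{prop:L}. Part (4) is Proposition \ref{prop:even}, which together with Proposition \ref{prop:odd} gives (3). Part (5) is Proposition \ref{prop:rings}.\qed

\appendix

\section{Borel--Weil--Bott computations}

\begin{lemma}\label{lem:bott}
Let $s$ be smooth and $Y=Y_s$.
\begin{enumerate}
\item For $\Fc=\Oc(1)$ and $\Fc=\Qc$, the restriction $H^0(\Gr,\Fc)\to H^0(Y,\Fc|_Y)$ is bijective.
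\item For $\Fc=\Oc(2)$ and $\Fc=\Qc^\vee(2)$, the map $H^0(\Gr,\Qc(-2)\otimes\Fc)\to H^0(\Gr,\Ic_Y\otimes\Fc)$ is surjective. In particular, $p_*s$ spans $H^0(\Gr,\Ic_Y\otimes\Qc^\vee(2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul resolution of $\Ic_Y\otimes\Fc$ has terms $K_l=\wedge^l\Qc(-2l)\otimes\Fc$, for $1\leq l\leq n+1$. For (1) it suffices that $H^{l-1}(K_l)=H^l(K_l)=0$ for $l\geq1$. For (2) it suffices that $H^{l-1}(K_l)=0$ for $l\geq2$. All these degrees are smaller than $2n$.

By Pieri's rule, $K_l$ is a sum of Schur powers $\mathbb S^\alpha\Qc$ with $\alpha=(\alpha_1\geq\dots\geq\alpha_{n+1})$ and $\alpha_1-\alpha_{n+1}\leq2$. By the Borel--Weil--Bott theorem, $\mathbb S^\alpha\Qc$ is acyclic if the sequence
\[
(\alpha_1+2n,\dots,\alpha_{n+1}+n,\ n-1,\dots,1,0)
\]
has a repetition. Otherwise its cohomology lies in degree $jn$, where $j$ is the number of negative entries. Cohomology in degree zero requires $\alpha_{n+1}\geq0$, which fails for the summands of $K_1$ in case (1). Cohomology in degree $n$ requires $\alpha_n\geq-1$ and $\alpha_{n+1}\leq-n-1$, which forces $n=2$ and $\alpha=(-1,-1,-3)$.

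For $n=2$, the sum of the entries of $\alpha$ is $e-5l$, where $e=3,1,6,5$ for the four bundles $\Fc$ in the order listed. So this weight can occur only for $\Fc=\Qc^\vee(2)$ and $l=2$. It then contributes to $H^2(K_2)$, whose vanishing is not needed. The last assertion follows from $\End(\Qc)=\CC$.
\end{proof}

\section{Schubert calculus}

In this appendix $n=2k-1\geq3$ and $r=n+1=2k$, so that $d/2=r(k-1)$ and $(m+2)/2=rk$. The Schur functions $\sigma_\lambda$ form an orthonormal basis of the ring of symmetric functions. Evaluated on $\Uc^\vee$, those with at most $n$ rows and at most $r$ columns give the Schubert basis of $H^*(\Gr)$, and the others vanish. The class $c_r(\Qc^\vee(2))$ of $Y_s$ is the image of
\[
c=\sum_{i=0}^r(-1)^i\sigma_i(2\sigma_1)^{r-i}=\sum_{|\kappa|=r}c_\kappa\sigma_\kappa,\qquad c_\kappa=\sum_{i=0}^{\kappa_1}(-1)^i2^{r-i}f^{\kappa/(i)},
\]
where $f^{\kappa/(i)}$ is the number of standard tableaux of that skew shape.

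Let $B$ be $H^d(\Gr)$ with the form $\int_{\Gr}xyc$. The map $B\to B^*=H^{m+2}(\Gr)$ is multiplication by $c$. In the Schubert bases its matrix has entries $\langle c,\sigma_{\nu/\lambda}\rangle$, where $|\lambda|=r(k-1)$ and $|\nu|=rk$. Such an entry is zero unless $\lambda\subset\nu$.

For $n=3$ one has $c=11\sigma_4+30\sigma_{31}+20\sigma_{22}+28\sigma_{211}$ in $H^*(\Gr)$. The basis $\sigma_4,\sigma_{31},\sigma_{22},\sigma_{211}$ of $B$ has dual basis $\sigma_{44},\sigma_{431},\sigma_{422},\sigma_{332}$. By the Littlewood--Richardson rule, its Gram matrix is
\begin{equation}\label{eq:gram}
\begin{pmatrix}11&30&20&0\\30&119&78&50\\20&78&61&58\\0&50&58&48\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:ranks}
The lattice $B$ is odd, $\rk_2B\geq3$, and $\rk_\ell B\geq2$ for every odd prime $\ell$.
\end{lemma}

\begin{proof}
Modulo two, $c$ equals $\sigma_r$, the class of $G(n-1,2n)\subset\Gr$. By Poincar\'e duality on $G(n-1,2n)$, the number $\rk_2B$ counts the partitions of $r(k-1)$ in a rectangle with $2k-2$ rows and $r$ columns. Among them are $(r^{k-2},r-i,i)$ for $i=0,1,2$. The first one is its own complement in the rectangle, so its class has odd square.

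Let $\ell$ be odd. If $k=2$, then \eqref{eq:gram} has the coprime minors $11\cdot119-30^2=409$ and $11\cdot61-20^2=271$, and we are done. Assume $k\geq3$. Call a partition $\kappa$ of $r$, with $t$ rows, \emph{admissible} if
\[
t\leq k\qquad\text{and}\qquad t\leq(k-1)(r-1-\kappa_1).
\]
In this case there is a partition $\alpha$ of $r(k-1)-t$ with $k-1$ parts, all between $\kappa_1+1$ and $r$. Put
\[
\lambda=(r^{k-1}),\quad\nu=(r^{k-1},\kappa),\quad\lambda'=(\alpha,1^t),\quad\nu'=(\alpha,\kappa_1+1,\dots,\kappa_t+1).
\]
These partitions have at most $n$ rows and $r$ columns. Both $\nu/\lambda$ and $\nu'/\lambda'$ are translates of $\kappa$, and $\lambda\not\subset\nu'$. The corresponding $2\times2$ minor is therefore $c_\kappa^2$. It remains to find an admissible $\kappa$ such that $\ell$ does not divide $c_\kappa$.

For $k=3$, the partitions $(3,3)$ and $(2,2,2)$ are admissible. Their coefficients are $200$ and $192$, with greatest common divisor $8$.

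For $k\geq4$ we use the power sums $\mathsf p_j$. The adjoint of multiplication by $\mathsf p_j$ is a derivation sending $\sigma_i$ to $\sigma_{i-j}$. For $j\geq2$ it kills $\sigma_1$, so
\[
\langle c,\mathsf p_j\sigma_{r-j}\rangle=\sum_{i=j}^r(-1)^i2^{r-i}.
\]
Hence $\langle c,\mathsf p_2\sigma_{r-2}-\mathsf p_3\sigma_{r-3}\rangle=2^{r-2}$. By the Murnaghan--Nakayama rule, this reads
\[
c_{(r-2,2)}-c_{(r-2,1,1)}-c_{(r-3,3)}+c_{(r-3,2,1)}-c_{(r-3,1,1,1)}=2^{r-2}.
\]
All five partitions are admissible, and $\ell$ cannot divide all five coefficients.
\end{proof}

\begin{lemma}\label{lem:disc}
The involution $\iota^*$ of $D=H^{m+2}(\Fl)/\xi H^m(\Fl)$ is different from $1$ and from $-1$.
\end{lemma}

\begin{proof}
Write $U\subset W$ for the tautological bundles on $\Fl$. The involution exchanges $U^\vee$ and $V/W$, and $c_1(W/U)=2h-\xi$.

Let $n\geq5$. Modulo $2$ and $\xi$, the relation $c(U)c(W/U)c(V/W)=1$ which defines $H^*(\Fl)$ becomes $c(U)c(V/W)=1$. So $H^*(\Fl)/(2,\xi)=H^*(G(n,2n),\FF_2)$, and $\iota^*$ acts on its Schubert basis by transposing partitions. The partition $(n^k,k)$ has size $rk$. It has $n$ columns and $k+1<n$ rows, so it differs from its transpose. Thus $\iota^*$ is not the identity on $D/2D$.

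Let $n=3$. By the projective bundle formula $H^*(\Fl)/(\xi)=H^*(\Gr)/(c)$, so $D$ is the cokernel of \eqref{eq:gram}. The partition $(3,3,2)$ equals its transpose, hence $\iota^*\sigma_{332}=\sigma_{332}(V/W)=\sigma_{332}(W^\vee)$. Modulo $\xi$, the Chern roots of $W^\vee$ are those of $U^\vee$ together with $-2h$. The branching rule and Pieri's rule give
\begin{align*}
\iota^*\sigma_{332}&=\sigma_{332}-2h(\sigma_{331}+\sigma_{322})+4h^2(\sigma_{33}+\sigma_{321})-8h^3\sigma_{32}\\
&=-12\sigma_{44}-34\sigma_{431}-18\sigma_{422}-15\sigma_{332}.
\end{align*}
The linear forms $(-1,2,0,2)$ modulo $7$ and $(0,2,2,1)$ modulo $4$ vanish on the columns of \eqref{eq:gram}, so they are defined on $D$. On $\sigma_{332}$ and $\iota^*\sigma_{332}$ the first takes the values $2$ and $-2$, so $\iota^*\neq1$. The second takes the value $1$ on both, so $\iota^*\neq-1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
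Let $s,t$ be smooth. An isomorphism of graded rings $\psi:H^*(Y_s)\to H^*(Y_t)$ with $\psi(h)=h$ commutes with restriction from $\Gr$.
\end{lemma}

\begin{proof}
The ring $H^*(\Gr)$ has generators in degrees at most $2n<d$ and relations in degrees at most $4n+2$. If $n\geq5$, then $4n+2\leq d$, so restriction is injective in the degrees of the relations. Hence $\psi$ induces a graded endomorphism of $H^*(\Gr)$ which fixes $h$. By Hoffman's theorem \cite{Hof}, a graded endomorphism of $H^*(G(a,a+b),\QQ)$ which fixes $h$ is the identity whenever $a\neq b$.

Let $n=3$. The generators are $h$, $e_2=\sigma_{11}$ and $e_3=\sigma_{111}$, and $\psi$ preserves integrals. In the basis of \eqref{eq:gram}, the classes $h^4$, $h^2e_2$ and $he_3$ have coordinates $(1,3,2,3)$, $(0,1,1,2)$ and $(0,0,0,1)$. So on both varieties
\[
h^8=4550,\quad h^6e_2=2063,\quad h^4e_2^2=960,\quad h^5e_3=410,\quad h^3e_2e_3=204.
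\]
Write $\psi(e_2)=\pm e_2+ah^2$ with $a\in\ZZ$. Pairing with $h^6$ gives $4550a=0$ for the plus sign and $4550a=4126$ for the minus sign. Hence $\psi(e_2)=e_2$. Next write $\psi(e_3)=\pm e_3+ah^3+bhe_2$ with $a,b\in\ZZ$. Pairing with $h^5$ and $h^3e_2$ shows that
\[
(4550a+2063b,\ 2063a+960b)
\]
is $(0,0)$ for the plus sign and $(820,408)$ for the minus sign. The second system gives $a=-54504/112031$, which is not an integer. The first gives $a=b=0$. So $\psi(e_3)=e_3$.
\end{proof}

\begin{thebibliography}{BCP20}

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko. \emph{Singularities of Differentiable Maps}, Vols.\ I and II. Birkh\"auser, 1985 and 1988.

\bibitem[BCP20]{BCP} L. Borisov, A. C\u{a}ld\u{a}raru and A. Perry. Intersections of two Grassmannians in $\PP^9$. \emph{J. Reine Angew. Math.} 760:133--162, 2020.

\bibitem[Bea86]{Bea} A. Beauville. Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes. In \emph{Complex Analysis and Algebraic Geometry}, Lecture Notes in Math.\ 1194, 8--18. Springer, 1986.

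\bibitem[Del72]{Del72} P. Deligne. La conjecture de Weil pour les surfaces K3. \emph{Invent. Math.} 15:206--226, 1972.

\bibitem[Del80]{Del80} P. Deligne. La conjecture de Weil II. \emph{Publ. Math. IH\'ES} 52:137--252, 1980.

\bibitem[Hof84]{Hof} M. Hoffman. Endomorphisms of the cohomology of complex Grassmannians. \emph{Trans. Amer. Math. Soc.} 281:745--760, 1984.

\bibitem[Jan83]{Jan} W. A. M. Janssen. Skew-symmetric vanishing lattices and their monodromy groups. \emph{Math. Ann.} 266:115--133, 1983.

\bibitem[Kan22]{Kan} A. Kanemitsu. Mukai pairs and simple K-equivalence. \emph{Math. Z.}, 2022.

\bibitem[KR19]{KR19} M. Kapustka and M. Rampazzo. Torelli problem for Calabi--Yau threefolds with GLSM description. \emph{Commun. Number Theory Phys.} 13:725--761, 2019.

\bibitem[KR22]{KR22} M. Kapustka and M. Rampazzo. Mukai duality via roofs of projective bundles. \emph{Bull. Lond. Math. Soc.} 54:694--717, 2022.

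\bibitem[Lam81]{Lam} K. Lamotke. The topology of complex projective varieties after S. Lefschetz. \emph{Topology} 20:15--51, 1981.

\bibitem[LL03]{LL} M. Larsen and V. Lunts. Motivic measures and stable birational geometry. \emph{Mosc. Math. J.} 3:85--95, 2003.

\bibitem[Lut24]{Lut} W. Lutz. A generic Torelli theorem for certain log Calabi--Yau threefolds. arXiv:2412.06925.

\bibitem[Man19]{Man} L. Manivel. Double spinor Calabi--Yau varieties. \emph{\'Epijournal G\'eom. Alg\'ebrique} 3, 2019.

\bibitem[Nik80]{Nik} V. V. Nikulin. Integral symmetric bilinear forms and some of their applications. \emph{Math. USSR Izv.} 14:103--167, 1980.

\bibitem[OR18]{OR} J. C. Ottem and J. V. Rennemo. A counterexample to the birational Torelli problem for Calabi--Yau threefolds. \emph{J. Lond. Math. Soc.} 97, 2018.

\bibitem[Ram22]{Ram} M. Rampazzo. New counterexamples to the birational Torelli theorem for Calabi--Yau manifolds. arXiv:2211.03702.

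\bibitem[RZ26]{RZ} M. Rampazzo and N. Zhang. A classification of simple K-equivalences by roof type. arXiv:2612.40882.

\bibitem[Som78]{Som} A. J. Sommese. Submanifolds of abelian varieties. \emph{Math. Ann.} 233:229--256, 1978.

\bibitem[Ste68]{Ste} R. Steinberg. \emph{Endomorphisms of Linear Algebraic Groups}. Mem. Amer. Math. Soc. 80, 1968.

\bibitem[Ver13]{Ver} M. Verbitsky. Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds. \emph{Duke Math. J.} 162:2929--2986, 2013.

\end{thebibliography}

\end{document}
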